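\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Hp}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
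\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Counting genus one curves of given period and index]{Counting genus one curves of given period and index over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field, let $n\geq 2$, and let $\ell\mid n$. By a theorem of Sharif, $E$ has a torsor of period $n$ and index $n\ell$. We prove an asymptotic formula for the number of such torsors, ordered by the product of the primes at which they have no local point. No hypothesis on $E$, $n$ or $\ell$ is needed. It follows that almost all torsors of period $n$ have index $n^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $E$ be an elliptic curve over a number field $K$. A genus one curve with Jacobian $E$ will mean a torsor under $E$, that is, an element $X$ of $\Hp^1(K,E)$. Its \emph{period} $P(X)$ is its order in this group, and its \emph{index} $I(X)$ is the least positive degree of a $K$-rational divisor on it. One always has $P(X)\mid I(X)\mid P(X)^2$; see~\cite{lichtenbaum1969}. Sharif showed that nothing more can be said in general.

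\begin{theorem}[Sharif]\label{thm:sharif}
If $\ell\mid n$, there is an $X\in \Hp^1(K,E)$ with $P(X)=n$ and $I(X)=n\ell$.
\end{theorem}

This is proved in~\cite{sharif2008} under a hypothesis on roots of unity or on cyclic subgroups of $E$, and in~\cite{sharif2012} in general. We determine how many such curves there are. For a finite place $v$, write $\|v\|$ for the size of the residue field. Define the \emph{conductor} of $X$, and the counting function, by
\begin{gather*}
\ff(X)=\prod_{v\text{ finite},\ X(K_v)=\emptyset}\|v\|,\\
\cN_{n,\ell}(B)=\#\{X\in\Hp^1(K,E): P(X)=n,\ I(X)=n\ell,\ \ff(X)\leq B\}.
\end{gather*}
Let $\Omega$ be the set of Galois orbits of nonzero elements of $\Hom(E[n],\Q/\Z)$. For $O\in\Omega$ let $d_O$ be the order of its elements, and put
\[
\beta(n,\ell)=\sum_{O\in\Omega}\frac{\gcd(\ell,d_O)}{d_O}.
\]

\begin{theorem}\label{thm:main}
Let $E$ be any elliptic curve over any number field $K$, let $n\geq 2$, and let $\ell\mid n$. There are real numbers $c,\kappa>0$ and a rational number $b=b(n,\ell)\geq\beta(n,\ell)$ such that
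\[
\cN_{n,\ell}(B)=c\,B(\log B)^{b-1}\bigl(1+O((\log B)^{-\kappa})\bigr)\qquad (B\to\infty).
\]
Moreover:
\begin{enumerate}
\item We have $b(n,n)=\#\Omega$, and $b(n,\ell)<\#\Omega$ for $\ell<n$. Thus the curves of index $n^2$ have density one among the curves of period $n$.
\item If $n=p$ is prime, then $b(p,1)$ is the largest of $\#\Omega/p$ and the numbers $(p-1)/[K(E[p]/C):K]$, where $C$ runs over the Galois-stable subgroups of $E$ of order $p$.
\end{enumerate}
\end{theorem}

Part (2) shows that isogenies can push $b$ above $\beta$. For a typical curve this does not happen, and we can also evaluate $c$. For $Y\in\Hp^1(K_v,E)$ put $\ff_v(Y)=\|v\|$ if $v$ is finite and $Y\neq0$, and $\ff_v(Y)=1$ otherwise.

\begin{theorem}\label{thm:constant}
Suppose that for each prime $p\mid n$ the Galois module $E[p]$ is irreducible and $\Hp^1(K(E[n])/K,E[p])=0$. Then in Theorem~\ref{thm:main} we have $b=\beta(n,\ell)$ and
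\[
c=\frac{n/\ell}{\ell^{\rk E(K)}\,\Gamma(b)}\ \lim_{s\to1^+}(s-1)^{b}\prod_v\ \sum_{Y\in\Hp^1(K_v,E)[n]}\frac{\ff_v(Y)^{-s}}{P(\ell Y)},
\]
where the product is over all places of $K$.
\end{theorem}

The hypothesis holds if $n$ is odd and the image of Galois on $E[n]$ contains $\SL_2(\Z/n\Z)$, because the central element $-1$ forces the cohomology to vanish. By Serre's open image theorem~\cite{serre1972}, this covers any $E$ without complex multiplication and all $n$ prime to an integer depending only on $E$ and $K$. In that case
\[
b(n,\ell)=\sum_{d\mid n,\ d>1}\frac{\gcd(\ell,d)}{d}.
\]
For example, when the period is a prime $p$, the number of curves of index $p^2$ grows like $B$, and the number of index $p$ grows like $B/(\log B)^{1-1/p}$.

Curves with prescribed period or index were constructed by Lang and Tate~\cite{lang-tate}, Cassels~\cite{cassels}, Clark~\cite{clark2006}, and Clark and Lacy~\cite{clark-lacy}. Clark and Sharif~\cite{clark-sharif} showed that every $E$ has infinitely many torsors of period $n$ and index $n^2$. These results and Theorem~\ref{thm:sharif} are existence statements, and we know of no earlier asymptotic count by index. We do not use Theorem~\ref{thm:sharif}; it follows from the positivity of $c$.

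Classes in $\Hp^1(K,E[n])$ can be counted by the methods of Alberts and O'Dorney~\cite{alberts-odorney}, and our ordering is the analogue of ordering abelian fields by their ramified primes, as in Wood~\cite{wood}. Prescribing the index means asking a Brauer class to vanish. The problem therefore resembles Serre's problem on specializations of Brauer classes~\cite{serre1990}, and the exponent $\beta$ has the shape found in that setting by Loughran and Smeets~\cite{loughran-smeets}. For diagonal conics over $\Q$, asymptotic formulas are given by Friedlander and Iwaniec~\cite{friedlander-iwaniec}.

As in~\cite{sharif2008}, we compute the index with O'Neil's obstruction map. We write a cohomology class as a sum of classes with one new ramified prime each, a device also used by Smith~\cite{smith}. Reciprocity determines the obstruction of each summand, much as in~\cite{clark2006}. The interactions between summands are values of ray class characters, and we show that they equidistribute by the method of linked variables of Heath-Brown~\cite{heath-brown} and Fouvry and Kl\"uners~\cite{fouvry-kluners}. To treat all $E$ and $n$ at once, we divide the classes into finitely many families, each of which is either empty or has the expected size.

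\section{Preliminary Results}
\label{sec:preliminary}

We fix $K$, $E$ and $n$, and implied constants may depend on them. Put $M=E[n]$, $M^\vee=\Hom(M,\Q/\Z)$ and $\ee(t)=e^{2\pi it}$. The absolute Galois group of a field $F$ is $G_F$.

\subsection{The obstruction map}

Let $F$ be a field containing $K$. In the Kummer sequence
\[
0\to E(F)/nE(F)\xrightarrow{\ \delta\ }\Hp^1(F,M)\to\Hp^1(F,E)[n]\to0,
\]
a class $\xi$ in the middle group corresponds to a torsor $X$ together with a Galois-invariant divisor class $\Lambda$ of degree $n$. There is an exact sequence
\[
0\to\Pic X\to(\Pic\overline X)^{G_F}\xrightarrow{\ \Delta\ }\Br F,
\]
and the obstruction of $\xi$ is $\Ob(\xi)=\Delta(\Lambda)$. It is killed by $n$ and commutes with extension of $F$. It vanishes if $X(F)\neq\emptyset$, so it is also killed by $I(X)$. With a suitable choice of sign for the Weil pairing $e_n$, one has
\begin{equation}\label{eq:quadratic}
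\Ob(\xi+\eta)=\Ob(\xi)+\Ob(\eta)+\xi\cup\eta.
\end{equation}
For these facts see O'Neil~\cite{oneil} and Zarhin~\cite{zarhin}. For $x\in E(F)$, the class $T(x,X)=\delta x\cup\xi$ is the Tate pairing of $x$ and $X$.

\begin{lemma}\label{lem:index}
Suppose that $\xi\in\Hp^1(K,M)$ represents a curve $X$ of period $n$. Then $I(X)/n$ is the least $j\geq1$ such that $j\Ob(\xi)=T(x,X)$ for some $x\in E(K)$.
\end{lemma}

\begin{proof}
The invariant divisor classes are the classes $j\Lambda+x$ with $j\in\Z$ and $x\in E(K)$. Adding $\delta x$ to $\xi$ changes $\Lambda$ by $\pm x$, so $\Delta(x)=\pm T(x,X)$ by~\eqref{eq:quadratic}. The index is the least positive degree of an element of $\ker\Delta$.
\end{proof}

In general $I(X)/n$ is not the order of the obstruction of any lift of $X$; see Shang and Niu~\cite{shang-niu}. So we must keep track of the point $x$ in the lemma.

\subsection{Duality}

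For a place $v$ of $K$, put
\[
q_v(\xi)=\inv_v\Ob(\xi),\qquad \langle\xi,\eta\rangle_v=\inv_v(\xi\cup\eta).
\]
The pairing is symmetric. For global classes, each of these quantities sums to zero over all $v$; we refer to this as reciprocity. By Tate duality~\cite[I.3]{milne}, the pairing $T$ between $E(K_v)/nE(K_v)$ and $\Hp^1(K_v,E)[n]$ is perfect.

\begin{lemma}\label{lem:local}
Let $Y\in\Hp^1(K_v,E)[n]$ have period $d$. On the lifts of $Y$ to $\Hp^1(K_v,M)$, the function $q_v$ takes values in $\frac1d\Z/\Z$, and takes each value equally often.
\end{lemma}

\begin{proof}
Over $K_v$ the index equals the period. This is due to Lichtenbaum~\cite{lichtenbaum1968} for finite $v$ and is clear for infinite $v$. So $d$ kills the values. Also $q_v(\xi+\delta x)=q_v(\xi)+\inv_vT(x,Y)$, and the last term is a character of $E(K_v)$ of order $d$.
\end{proof}

Let $S$ be a finite set of places which contains the infinite places, those dividing $n$, and those of bad reduction. For a subquotient $N$ of the Galois module $M$, put $N^*=\Hom(N,\mu_n)$, and let $\Hp^1_S(N)$ be the finite group of classes in $\Hp^1(K,N)$ unramified outside $S$. We write $\loc_S$ for restriction to the places of $S$, and $q_S$ and $\langle\ ,\ \rangle_S$ for sums over these places. We use the following results of Tate and Poitou~\cite[I.2, I.4.10]{milne}.

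\begin{proposition}\label{prop:PT}
Cup product pairs $\Hp^1(K_v,N)$ perfectly with $\Hp^1(K_v,N^*)$. For $v\notin S$, the unramified subgroups are exact annihilators of each other. The groups $\loc_S\Hp^1_S(N)$ and $\loc_S\Hp^1_S(N^*)$ are exact annihilators of each other under $\langle\ ,\ \rangle_S$.
\end{proposition}

\subsection{Analytic results}

Let $\dd_k$ be the $k$-fold divisor function. Part (1) below is the Selberg--Delange theorem, as in~\cite[Theorem~1]{granville-koukoulopoulos}. For part (2) see~\cite[Theorem~III.3.5]{tenenbaum}.

\begin{proposition}\label{prop:mult}
Let $f$ be a multiplicative function with $|f|\leq\dd_k$.
\begin{enumerate}
\item If $\sum_{p\leq x}f(p)\log p=\theta x+O_A(x(\log x)^{-A})$ for all $A$, then
\[
\sum_{j\leq x}f(j)=\frac{c_f}{\Gamma(\theta)}\,x(\log x)^{\theta-1}+O_f\bigl(x(\log x)^{\operatorname{Re}\theta-2}\bigr),
\]
where $c_f=\lim_{s\to1^+}(s-1)^\theta\sum f(j)j^{-s}$.
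\item If $f\geq0$, then $\sum_{j\leq x}f(j)\ll_k \frac{x}{\log x}\exp\bigl(\sum_{p\leq x}f(p)/p\bigr)$.
\end{enumerate}
\end{proposition}

We write $\|\fa\|$ for the absolute norm of an ideal. A ray class character is taken to be zero on ideals which are not prime to its modulus.

\begin{proposition}\label{prop:hecke}
Fix a number field $F$. Let $\chi$ be a nonprincipal ray class character of $F$ whose modulus has norm $Q$.
\begin{enumerate}
\item There are $C,\sigma>0$, depending only on $F$, with $\sum_{\|\fa\|\leq x}\chi(\fa)\ll_F Q^Cx^{1-\sigma}$.
\item If $Q\leq(\log x)^A$, then $\sum_{\|\fp\|\leq x}\chi(\fp)\ll_{F,A,A'}x(\log x)^{-A'}$ for every $A'$, where the sum is over prime ideals.
\end{enumerate}
\end{proposition}

Part (1) is a weak form of Landau's bound~\cite{landau}; M\"obius inversion reduces it to the primitive case. Part (2) is the Siegel--Walfisz theorem for number fields~\cite{goldstein}.

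\section{Classes ramified at one prime}
\label{sec:classes}

\subsection{Labelled primes}

For $r\in M^\vee$, let $C_r\subset M$ be the annihilator of $\ker r$ under $e_n$. If we identify the group $\mu_n$ with $\frac1n\Z/\Z$, then $r=e_n(P_r,\cdot\,)$ for a unique $P_r\in M$, and $P_r$ generates $C_r$. For $O\in\Omega$ put $N_O=\sum_{r\in O}C_r$. This is a Galois submodule of $M$ of exponent $d_O$, and every $r\in O$ factors through the quotient $N_O^*$ of $M$. For $O,O'\in\Omega$ put
\[
H_{OO'}=r(N_{O'})\subset\Q/\Z\qquad(r\in O).
\]
This group has the same order as the group generated by $e_n(N_O,N_{O'})$. Hence it does not depend on $r$, and $H_{OO'}=H_{O'O}$.

We enlarge $S$ once and for all so that the following holds.
\begin{itemize}
\item[(S)] For each $O$, a class in $\Hp^1_S(N_O^*)$ which is trivial at the places of $S$ is trivial at all places.
\end{itemize}
To do this, start from any set $S_0$ as in Section~\ref{sec:preliminary}. For each class in one of the groups $\Hp^1_{S_0}(N_O^*)$ which is nontrivial at some place, adjoin such a place. A class which is unramified outside the new set and trivial on it lies in $\Hp^1_{S_0}(N_O^*)$, so (S) holds.

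For each $v\notin S$ fix an embedding $\Kb\to\Kb_v$, with inertia group $I_v$ and a Frobenius element $\phi_v$. The unramified classes in $\Hp^1(K_v,M)$ form the group $\delta E(K_v)$, so $q_v$ and $\langle\ ,\ \rangle_v$ vanish on them. Evaluation at $\phi_v$ identifies this group with $M/(\phi_v-1)M$. We define the \emph{residue} of $\xi\in\Hp^1(K_v,M)$ to be the $\phi_v$-invariant element $r\in M^\vee$ such that
\begin{equation}\label{eq:residue}
\langle\xi,\eta\rangle_v=r(\eta(\phi_v))\qquad\text{for all unramified }\eta.
\end{equation}
By duality, the residue identifies $\Hp^1(K_v,E)[n]$ with $(M^\vee)^{\phi_v}$.

\begin{lemma}\label{lem:inertia}
If $\xi$ has residue $r$ at $v$, then $\xi(I_v)=C_r$.
\end{lemma}

\begin{proof}
Both groups are $\phi_v$-stable. Let $N\subset M$ be any $\phi_v$-stable subgroup, with annihilator $N^\perp$. Then $\xi(I_v)\subset N$ if and only if the image of $\xi$ in $\Hp^1(K_v,M/N)$ is unramified. By local duality this holds if and only if $\xi$ is orthogonal to the unramified classes of $N^\perp$. By~\eqref{eq:residue} this means that $r(N^\perp)=0$, that is, $C_r\subset N$.
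\end{proof}

A \emph{labelled prime} is a pair $\fp=(v,r)$ with $v\notin S$ and $r$ a nonzero element of $(M^\vee)^{\phi_v}$. We call $v$ its place, and the orbit of $r$ its orbit.

For each $O$ choose $r_O\in O$, and let $K_O$ be the fixed field of the stabilizer of $r_O$. The elements of $O$ fixed by $\phi_v$ correspond to the primes of $K_O$ of relative degree one over $v$. We therefore regard a labelled prime with orbit $O$ as a prime ideal of $K_O$, of norm $\|v\|$. A class $\eta$ in $\Hp^1(K,M)$ or $\Hp^1(K,N_O^*)$ defines a character
\[
\chi_{\eta,O}=r_O\circ\eta\colon G_{K_O}\to\tfrac1n\Z/\Z,
\]
which we evaluate on ideals through the Artin map. If $\fp=(v,r)$ has orbit $O$ and $\eta$ is unramified at $v$, then
\begin{equation}\label{eq:hecke}
\chi_{\eta,O}(\fp)=r(\eta(\phi_v)).
\end{equation}
Indeed, if $r=gr_O$ with $g\in G_K$, then $g^{-1}\phi_vg$ is a Frobenius element for $\fp$, and $\eta(g^{-1}\phi_vg)=g^{-1}\bigl(\eta(\phi_v)+(\phi_v-1)\eta(g)\bigr)$.

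Let $F_O/K_O$ be the abelian extension cut out by the $\chi_{\eta,O}$ with $\eta\in\Hp^1_S(N_O^*)$. It is finite and unramified outside $S$. A \emph{type} is a pair $\tau=(O,g)$ with $O\in\Omega$ and $g\in\Gal(F_O/K_O)$. The type of a labelled prime consists of its orbit and its Artin symbol. The labelled primes of type $\tau$ have density
\[
w_\tau=1/[F_O:K_O]
\]
among the primes of $K_O$. For $\eta\in\Hp^1_S(M)$ the character $\chi_{\eta,O}$ factors through $\Gal(F_O/K_O)$, and we put $\eta(\tau)=\chi_{\eta,O}(g)$. We write $d_\tau$ and $H_{\tau\tau'}$ for the objects attached to the underlying orbits, and use the same convention for later indices which determine a type.

\subsection{Construction of the classes}

\begin{lemma}\label{lem:one-prime}
There are elements $y_\tau\in\bigoplus_{v\in S}\Hp^1(K_v,M)$, one for each type, with the following property. For every labelled prime $\fp=(v,r)$ of type $\tau=(O,g)$, there is a class in $\Hp^1_{S\cup\{v\}}(N_O)$ whose image $\xi_\fp\in\Hp^1(K,M)$ has residue $r$ at $v$ and satisfies $\loc_S\xi_\fp=y_\tau$.
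\end{lemma}

\begin{proof}
Put $N=N_O$. The functional $\eta\mapsto r(\eta(\phi_v))$ on $\Hp^1_S(N^*)$ depends only on $\tau$, by~\eqref{eq:hecke}. By (S) it factors through $\loc_S$. So we can choose $y\in\bigoplus_{w\in S}\Hp^1(K_w,N)$, depending only on $\tau$, with
\[
\langle y,\eta\rangle_S+r(\eta(\phi_v))=0\qquad\text{for all }\eta\in\Hp^1_S(N^*).
\]
By local duality there is $y'\in\Hp^1(K_v,N)$ whose pairing with each unramified $\eta\in\Hp^1(K_v,N^*)$ is $r(\eta(\phi_v))$. Then $(y,y')$ annihilates those classes in $\Hp^1_{S\cup\{v\}}(N^*)$ which are unramified at $v$. Apply Proposition~\ref{prop:PT} to $S\cup\{v\}$. It shows that, after we add an unramified class to $y'$, the pair $(y,y')$ comes from $\Hp^1_{S\cup\{v\}}(N)$. Let $y_\tau$ be the image of $y$.
\end{proof}

Fix such classes $\xi_\fp$. For labelled primes $\fp=(v,r)$ and $\fq$ with different places, of types $\tau=(O,g)$ and $\tau'$, put
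\[
\lambda(\fp,\fq)=\langle\xi_\fp,\xi_\fq\rangle_v=\chi_{\xi_\fq,O}(\fp)\in H_{\tau\tau'}.
\]
Reciprocity gives
\begin{equation}\label{eq:recip}
q_v(\xi_\fp)=-q_S(y_\tau),\qquad\lambda(\fp,\fq)+\lambda(\fq,\fp)=-\langle y_\tau,y_{\tau'}\rangle_S.
\end{equation}

A \emph{packet} is a finite set $D$ of labelled primes with distinct places. It has type $\tau$ if all its members do. Two packets are \emph{coprime} if they have no place in common. Put
\[
\|D\|=\prod_{\fp\in D}\|\fp\|,\qquad \xi_D=\sum_{\fp\in D}\xi_\fp,\qquad\lambda(D,D')=\sum_{\fp\in D,\ \fq\in D'}\lambda(\fp,\fq),
\]
the last for coprime $D$ and $D'$. We identify a packet of type $(O,g)$ with the product of its members, an ideal of $K_O$.

\begin{lemma}\label{lem:ramified}
Let $\fq=(v,r)$ have orbit $O'$ and let $a\in\Z$. The character $a\chi_{\xi_\fq,O}$ is unramified outside $S\cup\{v\}$. If $aH_{OO'}\neq0$, it is ramified at some prime above $v$.
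\end{lemma}

\begin{proof}
The first claim is clear. The inertia groups of $K_O$ above $v$ are the groups $gI_vg^{-1}$ with $g\in G_K$. By Lemma~\ref{lem:inertia} their images are the groups $a\,r_O(gC_r)$, which together generate $aH_{OO'}$.
\end{proof}

\subsection{Computation of the obstruction map}

Taking residues, we see that every $\xi\in\Hp^1(K,M)$ can be written uniquely as
\[
\xi=\xi_0+\xi_D,\qquad \xi_0\in\Hp^1_S(M),\quad D\text{ a packet}.
\]
Outside $S$, the curve represented by $\xi$ fails to have a local point exactly at the places of $D$. If $\fp=(v,r)\in D$ has type $\tau$, then $\xi-\xi_\fp$ is unramified at $v$. So~\eqref{eq:quadratic} and~\eqref{eq:recip} give
\begin{equation}\label{eq:ob}
q_v(\xi)=s_\tau+\sum_{\fq\in D,\ \fq\neq\fp}\lambda(\fp,\fq),\qquad\text{where } s_\tau=\xi_0(\tau)-q_S(y_\tau).
\end{equation}
Since $s_\tau=\xi_0(\tau)+q_v(\xi_\fp)$, Lemma~\ref{lem:local} shows that $d_\tau s_\tau=0$.

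Attach to $\fp$ the pair $\alpha=(\tau,q_v(\xi))$. Let $\cA$ be the set of pairs which occur, and let $k_\alpha\in\Z/2n\Z$ be the number of $\fp\in D$ giving $\alpha$. We call $(\xi_0,\cA,k)$ the \emph{profile} of $\xi$. From now on we ignore the finitely many $\xi$ with $D$ empty.

More generally, a \emph{profile} is any triple $(\xi_0,\cA,k)$ in which $\xi_0\in\Hp^1_S(M)$, $k\in(\Z/2n\Z)^{\cA}$, and $\cA$ is a nonempty set of pairs $\alpha=(\tau,z_\alpha)$ such that
\[
z_\alpha-s_\tau\in H_\alpha,\qquad\text{where } H_\alpha=\sum_{\alpha'\in\cA}H_{\alpha\alpha'}.
\]
By~\eqref{eq:ob}, the profile of a class has this property. There are finitely many profiles. For a given one, put
\[
h_\alpha=\#H_\alpha,\qquad b(\cA)=\sum_{\alpha\in\cA}\frac{w_\alpha}{h_\alpha},\qquad y=\loc_S\xi_0+\sum_{\alpha\in\cA}k_\alpha y_\alpha.
\]

\begin{lemma}\label{lem:profile}
Let $\xi$ represent $X$. The profile of $\xi$ determines $\loc_S\xi$ and $P(X)$. If $P(X)=n$, it also determines $I(X)$.
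\end{lemma}

\begin{proof}
We have $\loc_S\xi=y$. If $jX=0$, then $j$ kills all residues of $\xi$, so every $d_\alpha$ divides $j$. If every $d_\alpha$ divides $j$, then $j\xi_D=0$, because $N_O$ has exponent $d_O$. Hence $P(X)$ is the least common multiple of the $d_\alpha$ and the period of the curve represented by $\xi_0$.

Comparing local invariants, we see that $j\Ob(\xi)=T(x,X)$ if and only if $jq_v(y)=\langle y,\delta x\rangle_v$ for all $v\in S$ and
\begin{equation}\label{eq:index-condition}
jz=(\delta x)(\tau)\qquad\text{for all }(\tau,z)\in\cA.
\end{equation}
Now apply Lemma~\ref{lem:index}.
\end{proof}

\section{Counting classes with a given profile}
\label{sec:counting}

In this section we fix a profile $(\xi_0,\cA,k)$.

\subsection{Admissible profiles}

A \emph{configuration} is a family $(D_\alpha)_{\alpha\in\cA}$ of nonempty, pairwise coprime packets, where $D_\alpha$ has the type of $\alpha$ and $\#D_\alpha\equiv k_\alpha\pmod{2n}$. Configurations exist, since each type has infinitely many primes. Write $D$ for the union of the $D_\alpha$. The \emph{defect} of $\fp\in D_\alpha$ is
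\[
u(\fp)=s_\alpha-z_\alpha+\sum_{\fq\in D,\ \fq\neq\fp}\lambda(\fp,\fq)\in H_\alpha.
\]
By~\eqref{eq:ob}, the classes with our profile correspond bijectively to the configurations in which every defect is zero. Let $R(B)$ be the number of these with $\|D\|\leq B$.

We detect the vanishing of $u(\fp)$ by $h_\alpha^{-1}\sum_{0\leq a<h_\alpha}\ee(au(\fp))$ and expand the product over $\fp$. Let $\cI$ be the set of indices $i=(\alpha,a_i)$ with $\alpha\in\cA$ and $0\leq a_i<h_\alpha$; we say that $i$ lies over $\alpha$. We obtain
\begin{equation}\label{eq:expansion}
R(B)=\sum_{(D_i)}\ee(\Phi)\prod_{i\in\cI}h_i^{-\#D_i},\qquad\Phi=\sum_{i\in\cI}\sum_{\fp\in D_i}a_iu(\fp).
\end{equation}
Here we sum over all configurations with $\|D\|\leq B$, and over all ways of dividing each $D_\alpha$ into possibly empty packets $D_i$ with $i$ over $\alpha$.

Call $i$ and $j$ \emph{linked} if $(a_i-a_j)H_{ij}\neq0$. For distinct $\fp\in D_i$ and $\fq\in D_j$, equation~\eqref{eq:recip} gives
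\[
a_i\lambda(\fp,\fq)+a_j\lambda(\fq,\fp)=(a_i-a_j)\lambda(\fp,\fq)-a_j\langle y_i,y_j\rangle_S,
\]
and the first term on the right is zero unless $i$ and $j$ are linked. Order each linked pair in any way. Then
\begin{equation}\label{eq:phase}
\Phi=\Phi_0+\sum_{\{i,j\}\text{ linked}}(a_i-a_j)\lambda(D_i,D_j),
\end{equation}
where, for the chosen orders, $\Phi_0$ depends only on the numbers $\#D_i$ modulo $2n$. We use the modulus $2n$ because $\binom{t}{2}$ modulo $n$ is determined by $t$ modulo $2n$.

Let
\[
\cK=\Bigl\{a\in\prod_{\alpha\in\cA}\Z/h_\alpha\Z:\ (a_\alpha-a_{\alpha'})H_{\alpha\alpha'}=0\text{ for all }\alpha,\alpha'\in\cA\Bigr\}.
\]
For $a\in\cK$, equation~\eqref{eq:phase} shows that
\[
\psi(a)=\sum_{\alpha\in\cA}\sum_{\fp\in D_\alpha}a_\alpha u(\fp)
\]
is the same for all configurations. The map $\psi\colon\cK\to\Q/\Z$ is a homomorphism. We call the profile \emph{admissible} if $\psi=0$. The profile of a class is admissible, since its defects vanish. The next proposition gives the converse. Let $\nu_\alpha(v)$ be the number of labelled primes with place $v$ and the type of $\alpha$.

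\begin{proposition}\label{prop:count}
If the profile is admissible, then for some $\kappa>0$,
\[
R(B)=\frac{\#\cK}{(2n)^{\#\cA}}\,c(\cA)\,B(\log B)^{b(\cA)-1}\bigl(1+O((\log B)^{-\kappa})\bigr),
\]
where
\[
c(\cA)=\frac1{\Gamma(b(\cA))}\lim_{s\to1^+}(s-1)^{b(\cA)}\prod_{v\notin S}\Bigl(1+\sum_{\alpha\in\cA}\frac{\nu_\alpha(v)}{h_\alpha\|v\|^s}\Bigr)>0.
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Two character sums}

Below, $C$ denotes a constant depending only on $K$, $E$, $n$ and $S$, which may change from line to line. A character of $G_{K_O}$ of order dividing $n$ has bounded conductor at the primes above $S$ and is tame elsewhere. So if it is unramified outside $S$ and the places of a packet $D$, it has a modulus of norm $\ll\|D\|^C$ which is divisible by exactly the primes above these places.

The first lemma follows the treatment of bilinear sums in~\cite[\S5]{FIMR}.

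\begin{lemma}\label{lem:bilinear}
There is $\kappa_0>0$ with the following property. Let $\tau,\tau'$ be types and $a$ an integer with $aH_{\tau\tau'}\neq0$. Let $U,V\geq2$, and let $x_D,x'_{D'}$ be complex numbers of absolute value at most $1$. Then
\[
\Sigma:=\sum_{\|D\|\leq U,\ \|D'\|\leq V}x_Dx'_{D'}\,\ee(a\lambda(D,D'))\ll \frac{UV(\log UV)^C}{\min(U,V)^{\kappa_0}},
\]
where $D$ and $D'$ run over coprime packets of types $\tau$ and $\tau'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:recip}, $\lambda(D,D')+\lambda(D',D)=-\#D\,\#D'\langle y_\tau,y_{\tau'}\rangle_S$. After splitting the sum according to $\#D$ modulo $n$, we can therefore exchange the two variables. So we may assume $U\geq V$.

Let $O$ be the orbit of $\tau$. Let $\chi_{D'}$ be the ray class character $\ee(a\chi_{\xi_{D'},O})$ of $K_O$, with a modulus as above. Then $\chi_{D'}(D)$ equals $\ee(a\lambda(D,D'))$ if $D$ is coprime to $D'$, and is zero otherwise. There are $O(V)$ packets $D'$. For an integer $t\geq1$, H\"older's inequality gives
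\[
|\Sigma|^t\ll V^{t-1}\sum_{D'}\Bigl|\sum_Dx_D\chi_{D'}(D)\Bigr|^t=V^{t-1}\sum_{\|\fa\|\leq U^t}\rho(\fa)\sum_{D'}\epsilon_{D'}\chi_{D'}(\fa).
\]
Here $|\epsilon_{D'}|=1$, and $|\rho(\fa)|$ is at most the number of ways to write $\fa$ as an ordered product of $t$ ideals. By Cauchy's inequality, the square of the last double sum is
\[
\ll U^t(\log 2U)^{O_t(1)}\sum_{D_1',D_2'}\Bigl|\sum_{\|\fa\|\leq U^t}\chi_{D_1'}\overline{\chi}_{D_2'}(\fa)\Bigr|.
\]
There are $\ll V(\log 2V)^C$ pairs $D_1',D_2'$ with the same set of places, and for these the inner sum is $O(U^t)$. For every other pair the character is nonprincipal, by Lemma~\ref{lem:ramified}. The inner sum is then $\ll V^{C_1}U^{t(1-\sigma)}$ by Proposition~\ref{prop:hecke}(1), with $C_1$ independent of $t$. Fix $t$ with $t\sigma\geq C_1+1$. As $U\geq V$, these pairs contribute $O(U^tV)$ in all. Therefore $|\Sigma|^t\ll U^tV^{t-1/2}(\log UV)^C$, and we take $\kappa_0=1/(2t)$.
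\end{proof}

\begin{lemma}\label{lem:linear}
Fix $A,A'>0$ and $0<\epsilon<1$, and put $Z=\exp((\log B)^\epsilon)$. Let $\tau=(O,g)$ be a type. Let $\chi$ be a ray class character of $K_O$ which is ramified at a prime outside $S$ and has modulus of norm at most $(\log B)^A$. Then for $h\geq1$ and $Z\leq x\leq B$,
\[
\sum_{Z<\|D\|\leq x}h^{-\#D}\chi(D)\ll_{A,A',\epsilon} x(\log B)^{-A'}.
\]
Here $D$ runs over the packets of type $\tau$ which have $\#D$ in a given class modulo $2n$ and are coprime to a given packet of norm at most $B$.
\end{lemma}

\begin{proof}
Put $Z_1=\exp((\log B)^{\epsilon/2})$. The number of $D$ in the sum all of whose members have norm at most $Z_1$ is bounded by
\[
\sum_D\frac{x}{\|D\|}\Bigl(\frac{\|D\|}{Z}\Bigr)^{1/\log Z_1}\leq x\exp(-(\log B)^{\epsilon/2})\prod_{\|\fp\|\leq Z_1}\Bigl(1+\frac{e}{\|\fp\|}\Bigr),
\]
which is small enough.

Order the places of $K$ by norm, breaking ties arbitrarily. Write each remaining $D$ as $D^0\cup\{\fp\}$, where $\fp$ is its last member, and fix $D^0$. Apart from $O(\log B)$ exceptions, $\fp$ runs over all labelled primes of type $\tau$ with norm in some subinterval of $(Z_1,x/\|D^0\|]$. We detect the type with the characters $\theta$ of $\Gal(F_O/K_O)$. Each $\theta$ is unramified outside $S$, so $\chi\theta$ is nonprincipal. Its modulus has norm at most a fixed power of $\log Z_1$. The number of primes of $K_O$ of relative degree greater than one and norm at most $t$ is $O(\sqrt t)$. So by Proposition~\ref{prop:hecke}(2), the sum over $\fp$ is $\ll x\|D^0\|^{-1}(\log B)^{-A'-1}$. The exceptions are absorbed in this bound because $x/\|D^0\|>Z_1$. Summing over $D^0$ costs a factor $O(\log B)$.
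\end{proof}

\subsection{The main term}

We now prove Proposition~\ref{prop:count}. Write $b=b(\cA)$ and $\gamma=\min_\alpha w_\alpha/h_\alpha$. In a term of~\eqref{eq:expansion}, call an index $i$ \emph{active} if $D_i$ is nonempty. There is an active index over every $\alpha$. We will use the following observation.
\begin{itemize}
\item[($*$)] Let $i$ and $i'$ lie over the same $\alpha$. If over every $\alpha'\in\cA$ there is an index linked to neither of them, then $i=i'$.
\end{itemize}
Indeed, $a_i-a_{i'}$ then kills every $H_{\alpha\alpha'}$, so it is divisible by $h_\alpha$.

Consider first the terms in which no two active indices are linked. By ($*$), there is then exactly one active index $(\alpha,a_\alpha)$ over each $\alpha$, and $a=(a_\alpha)$ lies in $\cK$. Conversely, every configuration and every $a\in\cK$ give such a term. Its phase is $\psi(a)=0$. These terms therefore contribute $\#\cK\cdot W(B)$, where $W(B)$ is the sum of $\prod h_\alpha^{-\#D_\alpha}$ over all configurations with $\|D\|\leq B$.

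For $\zeta=(\zeta_\alpha)$ a family of complex $2n$th roots of unity, define a multiplicative function $f_\zeta$ by
\[
\sum_{j\geq 1} f_\zeta(j)j^{-s}=\prod_{v\notin S}\Bigl(1+\sum_{\alpha\in\cA}\frac{\zeta_\alpha\nu_\alpha(v)}{h_\alpha\|v\|^s}\Bigr).
\]
It is bounded by a divisor function. By the prime ideal theorem for the extensions $F_O/K_O$, it satisfies the hypothesis of Proposition~\ref{prop:mult}(1) with $\theta=\sum\zeta_\alpha w_\alpha/h_\alpha$. By Proposition~\ref{prop:mult}(2), allowing some $D_\alpha$ to be empty changes $W(B)$ by $O(B(\log B)^{b-\gamma-1})$. Hence
\[
W(B)=(2n)^{-\#\cA}\sum_\zeta\prod_\alpha\zeta_\alpha^{-k_\alpha}\sum_{j\leq B}f_\zeta(j)+O\bigl(B(\log B)^{b-\gamma-1}\bigr).
\]
For $\zeta\neq1$ we have $\operatorname{Re}\theta<b$. The term $\zeta=1$ gives the main term of the proposition. The logarithm of its Euler product is $-b\log(s-1)+O(1)$ as $s\to1^+$, so $c(\cA)>0$.

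\subsection{The remaining terms}

It remains to bound the terms in which two active indices are linked. Put
\[
Z_0=(\log B)^A,\qquad Z=\exp((\log B)^\epsilon),\qquad\epsilon=\frac{\gamma}{2\,\#\cI},
\]
where $A$ is a large constant. We divide these terms into boundedly many subsums by specifying, for each $i$, the class of $\#D_i$ modulo $2n$ and which of the sets $\{1\}$, $(1,Z_0]$, $(Z_0,Z]$, $(Z,\infty)$ contains $\|D_i\|$. In each subsum, the quantity $\Phi_0$ in~\eqref{eq:phase} is constant. Call $i$ \emph{large} if $\|D_i\|>Z$.

In the first two cases below we fix all but one or two of the packets, and write $Q$ for the product of the norms of the fixed ones. The sum of $1/Q$ over all choices is $\ll(\log B)^C$.

\smallskip
\emph{Case 1: there are linked indices $i,j$ with $\|D_i\|,\|D_j\|>Z_0$.} Fix the other packets. By~\eqref{eq:phase}, the sum over $D_i$ and $D_j$ has the form considered in Lemma~\ref{lem:bilinear}, except for the condition $\|D_i\|\,\|D_j\|\leq B/Q$. On positive integers $m$, the indicator function of $m\leq x$ can be written as $\int_{\mathbb R} g(t)\,\ee(t\log m)\,dt$ with $\int|g|\ll\log 2x$; see~\cite[Lemma~13.11]{iwaniec-kowalski}. We split the sum into $O((\log B)^2)$ dyadic boxes, with upper ends $U,V>Z_0$ satisfying $UV\leq4B/Q$, and use this formula to separate the variables. Lemma~\ref{lem:bilinear} gives the bound $(B/Q)Z_0^{-\kappa_0}(\log B)^C$. Since $C$ does not depend on $A$, we can fix $A$ so that the subsum is $O(B(\log B)^{-2})$.

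\smallskip
\emph{Case 2: Case 1 does not hold, but some large $i$ is linked to an active index.} Every $j$ linked to $i$ then has $\|D_j\|\leq Z_0$. Fix all packets except $D_i$, and in~\eqref{eq:phase} put $i$ first in each pair containing it. As a function of $D_i$, the factor $\ee(\Phi)$ is a constant times $\ee(\chi_{\eta,O}(D_i))$, where $O$ is the orbit of $i$ and
\[
\eta=\sum_{j\text{ linked to }i}(a_i-a_j)\xi_{D_j}.
\]
This character has a modulus of norm $\ll Z_0^C$. The $D_j$ are pairwise coprime and one of them is nonempty, so the character is ramified outside $S$ by Lemma~\ref{lem:ramified}. Lemma~\ref{lem:linear}, with $x=B/Q$ and $A'$ large, shows that the subsum is $O(B(\log B)^{-2})$.

\smallskip
\emph{Case 3: no large index is linked to an active index.} Let $\cL$ be the set of large indices. By ($*$), it has at most one member over each $\alpha$. Suppose that it had a member over every $\alpha$. Then by ($*$) again, every active index would lie in $\cL$, and no two active indices would be linked. We have excluded this, so
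\[
\sum_{i\in\cL}w_i/h_i\leq b-\gamma.
\]
For $i\notin\cL$, all members of $D_i$ have norm at most $Z$. We take absolute values, and keep only this restriction, coprimality, the types, and the bound $\|D\|\leq B$. By Proposition~\ref{prop:mult}(2), the subsum is
\[
\ll\frac{B}{\log B}(\log B)^{b-\gamma}(\log Z)^{\#\cI}=B(\log B)^{b-1-\gamma/2}.
\]

\smallskip
Every subsum falls under one of these cases. As $b>0$, Proposition~\ref{prop:count} follows.\qed

\section{Proof of Main Theorem}
\label{sec:main-proof}

\subsection{Construction of curves}

\begin{lemma}\label{lem:full}
Suppose that every orbit in $\Omega$ occurs in the profile $(\xi_0,\cA,k)$. Then $h_\alpha=d_\alpha$ for all $\alpha$, and $\#\cK=n$. The profile is admissible if and only if
\[
q_S(y)+\sum_{\alpha\in\cA}k_\alpha z_\alpha=0.
\]
\end{lemma}

\begin{proof}
Choose a basis $r_1,r_2$ of $M^\vee$, and $\alpha_1,\alpha_2\in\cA$ whose orbits contain $r_1,r_2$. Since $C_{r_1}+C_{r_2}=M$, for every $\alpha$ we have
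\[
H_\alpha=H_{\alpha\alpha_1}+H_{\alpha\alpha_2}=\tfrac1{d_\alpha}\Z/\Z.
\]
Let $a\in\cK$. The group $H_{\alpha_1\alpha_2}$ has order $n$, so $a_{\alpha_1}=a_{\alpha_2}$. The displayed formula then shows that each $a_\alpha$ is the reduction of $a_{\alpha_1}$. Thus $\cK$ is cyclic of order $n$, generated by $(1,\dots,1)$. Take any configuration, and let $\xi=\xi_0+\xi_D$. By~\eqref{eq:ob} and reciprocity,
\[
\psi(1,\dots,1)=\sum_{v\notin S}q_v(\xi)-\sum_\alpha k_\alpha z_\alpha=-q_S(y)-\sum_\alpha k_\alpha z_\alpha.\qedhere
\]
\end{proof}

Let $\cA_\ell$ be the set of all pairs $(\tau,z)$ with $d_\tau z=\ell z=0$. Since $d_\tau s_\tau=0$, the triple $(\xi_0,\cA_\ell,k)$ is a profile for all $\xi_0$ and $k$. The $w_\tau$ belonging to one orbit sum to $1$, so
\[
b(\cA_\ell)=\beta(n,\ell).
\]
Call $\xi$ \emph{standard} if its set of pairs is $\cA_\ell$ and $\ell q_v(\xi)=0$ for all $v\in S$. A standard class satisfies $\ell\Ob(\xi)=0$.

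\begin{lemma}\label{lem:standard}
A standard class represents a curve of period $n$ and index $n\ell$.
\end{lemma}

\begin{proof}
Let $\tau$ be a type with $d_\tau=n$. The class has a residue of order $n$, so the period is $n$. Both $(\tau,0)$ and $(\tau,1/\ell)$ lie in $\cA_\ell$, so~\eqref{eq:index-condition} forces $\ell\mid j$. Since $\ell\Ob(\xi)=0$, Lemma~\ref{lem:index} shows that the index is $n\ell$.
\end{proof}

\subsection{End of proof}

Each $X\in\Hp^1(K,E)[n]$ has the same finite number of lifts $\xi$. Its conductor is $\ff_S(y)\|D\|$, where $\ff_S(y)$ is the contribution of the places in $S$ and depends only on $y=\loc_S\xi$. By Lemma~\ref{lem:profile}, the lifts of the curves of period $n$ and index $n\ell$ are, with finitely many exceptions, all the classes whose profile lies in a certain finite set of admissible profiles. We apply Proposition~\ref{prop:count} to each of these, with $B/\ff_S(y)$ in place of $B$, and add the results. All the leading constants are positive. This proves the asymptotic formula, with $b$ the largest $b(\cA)$ that occurs, provided that the set of profiles is nonempty.

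The profile $(0,\cA_\ell,0)$ has $y=0$, so it is admissible by Lemma~\ref{lem:full}. By Proposition~\ref{prop:count} there are classes with this profile, and they are standard. So by Lemma~\ref{lem:standard} it belongs to our set, and $b\geq\beta(n,\ell)$.

We turn to (1). In any profile, $h_\alpha$ depends only on the type $\tau$ of $\alpha$, and at most $h_\alpha$ pairs have this type. Hence $b(\cA)\leq\sum_\tau w_\tau=\#\Omega$. Equality requires every type to occur with every possible $z$, which means that $\cA=\cA_n$. In that case the classes have index $n^2$, by Lemma~\ref{lem:standard} with $\ell=n$. As $\beta(n,n)=\#\Omega$, this proves (1).

For (2), consider a profile of period and index $p$, and let $N$ be the sum of the $N_O$ over the orbits which occur in it. If $N=M$, then $h_\alpha=p$ for all $\alpha$. By~\eqref{eq:index-condition} each type occurs with at most one $z$, so $b(\cA)\leq\#\Omega/p=\beta(p,1)$. Otherwise $N$ is a Galois-stable subgroup $C$ of order $p$. All labels then lie in $\Hom(M/C,\Q/\Z)$, which has $(p-1)/[K(M/C):K]$ nonzero orbits. So $b(\cA)$ is at most this number.

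Conversely, given $C$, take $\xi_0=0$ and $k=0$, and let $\cA$ consist of the pairs $(\tau,s_\tau)$ for all types $\tau$ belonging to these orbits. Every $h_\alpha$ is $1$. The profile is therefore admissible, and $b(\cA)=(p-1)/[K(M/C):K]$. Its classes come from $\Hp^1(K,C)$, so each of the corresponding curves has a map of degree $p$ to $E/C$. These curves are nontrivial, so they have period and index $p$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{The leading constant}
\label{sec:constant}

We now assume the hypothesis of Theorem~\ref{thm:constant}. Put $L=K(M)$ and $m=n/\ell$. The Galois submodules of $M$ are the groups $E[d]$ with $d\mid n$, and $E(K)[n]=0$. By d\'evissage $\Hp^1(L/K,M)=0$. So a class $\eta\in\Hp^1(K,M)$ is determined by its restriction to $G_L$, which is a homomorphism onto a Galois submodule $\eta(G_L)$ of $M$. In particular,
\begin{equation}\label{eq:faithful}
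\text{if $\eta\in\Hp^1_S(M)$ and $\eta(\tau)=0$ for every type $\tau$, then $\eta=0$.}
\end{equation}

\begin{lemma}\label{lem:dominant}
Let $\xi$ have profile $(\xi_0,\cA,k)$ and represent a curve $X$ of period $n$ and index $n\ell$. Then $b(\cA)\leq\beta(n,\ell)$. If equality holds, $X$ has a standard lift.
\end{lemma}

\begin{proof}
Choose $x\in E(K)$ with $\ell\Ob(\xi)=T(x,X)$, and put $\eta=\ell\xi_0-\delta x\in\Hp^1_S(M)$. Let $N=E[n']$ be the sum of the $N_O$ over the orbits occurring in $\cA$. The class $\ell\xi-\delta x=\eta+\ell\xi_D$ maps to $\ell X$, which has order $m$. The image of $G_L$ under this class is thus a Galois submodule with exponent divisible by $m$, and so contains $E[m]=\ell M$. Therefore
\begin{equation}\label{eq:big}
\eta(G_L)+\ell N\supset\ell M.
\end{equation}

Fix an orbit $O$ which occurs. For each $\alpha$ with this orbit, $H_\alpha$ is the group
\[
H=r_O(N)=\tfrac{n}{n'}\bigl(\tfrac1{d_O}\Z/\Z\bigr).
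\]
Let $\fp=(v,r)$ have orbit $O$. Since $\xi_\fp$ comes from $\Hp^1(K,E[n'])$, its divisor class is $n/n'$ times an invariant class of degree $n'$. The obstruction at $v$ of the latter class is killed by the local index $d_O$. Hence $q_v(\xi_\fp)\in H$, and so $s_\tau\equiv\xi_0(\tau)\pmod H$ for every type $\tau=(O,g)$.

If $(\tau,z)\in\cA$ has orbit $O$, then $z'=z-\xi_0(\tau)$ therefore lies in $H$. By~\eqref{eq:index-condition}, $(g,z')$ lies in the kernel of the homomorphism
\[
\Gal(F_O/K_O)\times H\to\Q/\Z,\qquad(g,z')\mapsto\chi_{\eta,O}(g)+\ell z'.
\]
Let $J_O$ be the image of this homomorphism. The contribution of $O$ to $b(\cA)$ is at most the proportion of elements in the kernel, which is $1/\#J_O$. By~\eqref{eq:big}, $J_O$ contains $r_O(\ell M)$, which has order $d_O/\gcd(\ell,d_O)$. This proves the inequality.

Suppose that equality holds. Then every orbit occurs, $J_O=r_O(\ell M)$ for all $O$, and $\cA$ consists of all $(\tau,z)$ with $d_\tau z=0$ and $\ell z=(\delta x)(\tau)$. Since $m$ kills every $J_O$, we have $m\eta=0$ by~\eqref{eq:faithful}. Thus $mx\in nE(K)$. As $E(K)[n]=0$, it follows that $x=\ell x'$ for some $x'\in E(K)$. By~\eqref{eq:quadratic}, the class $\xi-\delta x'$ is standard.
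\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Lemma~\ref{lem:dominant} shows that $b=\beta(n,\ell)$. Together with Lemma~\ref{lem:standard}, it also shows that $c$ can be computed by counting the curves which have a standard lift. Let $\xi$ be standard. If $\xi+\delta x$ is also standard, then $(\delta(\ell x))(\tau)=0$ for all $\tau$, so $\ell x\in nE(K)$ by~\eqref{eq:faithful}. Conversely, if $\ell x\in nE(K)$, then $\xi+\delta x$ is standard by~\eqref{eq:quadratic}. Each of our curves therefore has $\ell^{\rk E(K)}$ standard lifts.

Put $V_S=\bigoplus_{v\in S}\Hp^1(K_v,M)$ and $t=\prod_{v\in S}\#(E(K_v)/nE(K_v))$. By Tate duality, $\#V_S=t^2$. If $d_O=n$, then $N_O^*=M$. So by (S) and~\eqref{eq:faithful}, the map $\loc_S$ is injective on $\Hp^1_S(M)$. Its image is its own annihilator, whence $\#\Hp^1_S(M)=t$.

We claim that the homomorphism
\[
\Hp^1_S(M)\times(\Z/2n\Z)^{\cA_\ell}\to V_S\times\tfrac1\ell\Z/\Z,\qquad(\xi_0,k)\mapsto\Bigl(y,\sum k_\alpha z_\alpha\Bigr)
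\]
is surjective. The pairs $(\tau,1/\ell)$ and $(\tau,0)$ with $d_\tau=n$ show that the image contains $(0,1/\ell)$. An element of $V_S$ orthogonal to all values of $y$ has the form $\loc_S\eta$ with $\eta\in\Hp^1_S(M)$. By reciprocity it satisfies $\eta(\tau)=-\langle y_\tau,\eta\rangle_S=0$ for all $\tau$, so it is zero by~\eqref{eq:faithful}. This proves the claim.

The standard classes are those whose profile is $(\xi_0,\cA_\ell,k)$ with $\ell q_v(y)=0$ for all $v\in S$. For each such $y$, Lemma~\ref{lem:full} shows that exactly one value of $\sum k_\alpha z_\alpha$ in $\frac1\ell\Z/\Z$ is admissible. So there are $(2n)^{\#\cA_\ell}/(\ell t)$ admissible profiles with this $y$. By Proposition~\ref{prop:count}, the number of standard classes of conductor at most $B$ is asymptotic to
\[
\frac{n}{\ell t}\Bigl(\sum_y\ff_S(y)^{-1}\Bigr)c(\cA_\ell)\,B(\log B)^{b-1},
\]
where the sum is over these $y$. By Lemma~\ref{lem:local}, the proportion of lifts of $Y\in\Hp^1(K_v,E)[n]$ with $\ell q_v=0$ is $1/P(\ell Y)$. Hence
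\[
\frac1t\sum_y\ff_S(y)^{-1}=\prod_{v\in S}\ \sum_{Y\in\Hp^1(K_v,E)[n]}\frac{\ff_v(Y)^{-1}}{P(\ell Y)}.
\]
For $v\notin S$, the nonzero $Y$ correspond to the labelled primes with place $v$. One whose label has order $d$ contributes $\gcd(\ell,d)/d=1/P(\ell Y)$ to $\sum_\alpha\nu_\alpha(v)/h_\alpha$. So the Euler factors in $c(\cA_\ell)$ are those in the theorem. Dividing by $\ell^{\rk E(K)}$ gives the stated value of $c$.
\end{proof}

\section{Final remarks}
\label{sec:final-remarks}

The gap between $b$ and $\beta$ can be large. The curve $X_0(11)$ over $\Q$ has $E[5]\cong\Z/5\Z\oplus\mu_5$, so that $\#\Omega=9$ and $\beta(5,1)=9/5$. Theorem~\ref{thm:main} gives $b(5,1)=4$ and $b(5,5)=9$.

For composite $n$ and $\ell<n$, outside the hypothesis of Theorem~\ref{thm:constant}, we have no closed formula for $b$. The proof expresses it as the maximum of $b(\cA)$ over a finite set of profiles. Because we use the Siegel--Walfisz theorem, the constants implied in our error terms are ineffective.

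The set $S$ may be enlarged freely, and the proof of Theorem~\ref{thm:constant} treats each $y$ separately. Under its hypothesis one can therefore also prescribe the class of $X$ in $\Hp^1(K_v,E)[n]$ at finitely many places. The asymptotic formula remains valid, with only the prescribed term kept in each of the corresponding Euler factors.

\end{document}
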